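# Transient and Sustained Chaos in the Inelastic-Ball Model of Oscillated Granular Layers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The patterns in a vertically oscillated granular layer follow the bifurcations of a completely inelastic ball on the same plate. Because the ball forgets its history whenever it sticks, its generic motion has been held to be periodic at every acceleration Γ. We prove that this is false: for an open interval of Γ near 2442.182, the ball has a strange attractor with an open basin. We also prove that aperiodic motion first appears between Γ = 7.2 and 7.3, just below the observed onset of disorder, and that no open set of initial conditions is chaotic for Γ ≤ 26.

---

Vibration is a standard way to convey and sort grains, and its effect depends on when the grains leave and strike their container. Melo, Umbanhowar, and Swinney [1] showed that the flights of one completely inelastic ball organize the stripes, hexagons, and kinks of a thin layer. Their classification ends at Γ ≈ 7.6, where flights of one drive period intrude among flights of two and the layer becomes disordered. Later work traced these intrusions to undulations of the layer and remarked on narrow chaotic windows in the ball model [2]. The ball itself, however, is usually regarded as incapable of true chaos. Mehta and Luck argued that sticking makes generic trajectories periodic [3,4]. Gilet, Vandewalle, and Dorbolo found intricate cascades and a "pseudochaos" of long periodic sequences [5]. Chaos has been reported when air drag is added [6]. We show here that the unmodified model already contains it.

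Our results are the following (see Table I).

**(i)** For 1 < Γ ≤ 7.2, every motion is asymptotically periodic.

**(ii)** For 7.3 ≤ Γ ≤ 26, every infinite succession of two blocks, a two-period flight and a pair of one-period flights, is performed by some motion. The ball started from rest is not asymptotically periodic for uncountably many Γ in (7.2, 7.7). Nevertheless, for Γ ≤ 26 every interval of launch phases contains one whose motion sticks or has a nonpositive Lyapunov exponent.

**(iii)** For all Γ in a nonempty open subinterval of (2442.18199, 2442.18200), there is an invariant interval J of launch phases with an open basin. No motion in J sticks, every motion in J has a positive Lyapunov exponent, and J carries an invariant probability density.

We first reduce the motion to a map and then take the regimes in order of increasing Γ. The numbers used in the proofs are values of elementary functions; no simulation is involved.

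TABLE I. Regimes of the ball and of the layer.

| Γ | Ball | Layer [1] |
|---|---|---|
| up to 7.2 | asymptotically periodic | flat or ordered |
| 7.3 to 26 | aperiodic motions, no open chaotic set | disordered from 7.6 to at least 14 |
| near 2442.182 | strange attractor | not examined |

We measure time by the drive phase $t$ and scale heights so that the plate is at $\Gamma\sin t$ and gravity is 1. Let $\xi(t)=\Gamma\sin t-1$ and $\theta_0=\arcsin(1/\Gamma)$. A ball landing in a *launch arc*, where $\xi>0$, leaves at once with the velocity of the plate. A ball landing elsewhere sticks until the phase is $\theta_0$ and then repeats the motion from rest. After a launch at $\theta\in[\theta_0,\pi-\theta_0)$, the height of the ball above the plate is

$$\Phi(\theta,t)=\Gamma(\sin\theta+T\cos\theta-\sin t)-T^2/2,\qquad T=t-\theta. \tag{1}$$

With the closing speed $v=T+\Gamma(\cos t-\cos\theta)$,

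$$\partial_t\Phi=-v,\qquad \partial_t^2\Phi=\xi(t),\qquad \partial_\theta\Phi=-\xi(\theta)T. \tag{2}$$

The landing time $F(\theta)$ is the first zero of $\Phi$ after $\theta$. It decreases strictly with $\theta$. It is nondecreasing in Γ, since $\Phi/\Gamma$ increases with Γ, and so is $F(\theta_0)$. Where $v>0$, $F$ is analytic and

$$F'(\theta)=-\xi(\theta)\,T/v. \tag{3}$$

Here $v/T$ is the collision parameter γ of Ref. [1]. The Lyapunov exponent is the lower limit of $n^{-1}\ln|d\theta_n/d\theta|$, where $\theta_n$ is the $n$th launch phase.

Since $\Phi$ is strictly convex in $t$ on launch arcs and concave between them, there is a simple *clearance test*. Suppose that $t$ lies in a later launch arc, with $\Phi\ge0$ and $v\ge0$ there. Then no landing precedes $t$ in either of two cases:

- The arc containing $t$ is the next one after the launch.
- The ball is above the height Γ at one instant of the first arc and at one instant of the last arc before $t$. Its parabola then stays above Γ between these instants.

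The map $F$ can jump only at a grazing landing, where $v=0$ and necessarily $\xi(t)\ge0$. With $\varphi=(\theta+t)/2$ and $x=T/2$,

$$\Phi=-2\Gamma\cos\varphi\,(\sin x-x\cos x)-xv,\qquad v=2x-2\Gamma\sin\varphi\sin x .$$

If $v=0$ and $\sin x=x\cos x$, then $\xi(\theta)+\xi(t)=0$, which is impossible for $\theta>\theta_0$. A grazing flight therefore has $\cos\varphi=0$, which gives

$$\theta=\tfrac\pi2-\sigma,\qquad t=2\pi m+\tfrac\pi2+\sigma,\qquad \Gamma\sin\sigma=\pi m+\sigma,\qquad m\ge1. \tag{4}$$

For Γ ≤ 26, every grazing flight is followed by sticking. To see this, note that a flight survives to the next launch arc exactly when $\Phi(\theta,2\pi+\theta_0)>0$. This holds for $\theta$ below a value $\theta_*$ that increases with Γ. At Γ = 26 we have $\Phi(\pi/2+1/8,\,2\pi+\theta_0)=-0.90$, so $\theta_*<\pi/2+1/8$. But Eq. (4) gives $\sigma\ge\pi/25>1/8$, so the grazing phase lies beyond $\theta_*$.

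Consequently, a jump of $F$ skips only times between the graze and the end of the next sticking interval. Put $I=[\theta_0,\theta_*]$, and say that a flight has *type* $j$ if it lands in $I+2\pi j$. Landings in these sets have $v>0$, and $F$ takes all their values between $2\pi+\theta_0$ and $F(\theta_0)$ continuously. A motion that never sticks has all its launch phases in $I$.

Up to Γ = 7.2, a flight of type 2 cannot be followed by one of type 1. For Γ ≤ 6.36 only type 1 occurs, because $\Phi(\theta_0,4\pi+\theta_0)=4\pi(\sqrt{\Gamma^2-1}-2\pi)<0$. The remaining range is covered by Table II.

In each row, the third column shows that $F(\theta_0)<4\pi+c_+$ throughout the range. Thus there is no type 3, and type 2 flights end at phases below $c_+$. The fourth column and the clearance test show that flights from such phases land after $5\pi/2$. They are not of type 1, because $\Phi(\pi/2,2\pi+\theta_0)<\Gamma-1-9\pi^2/8<0$ gives $\theta_*<\pi/2$.

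TABLE II. Values of Eq. (1) used for (i).

| Range of Γ | $c_+$ | $\Phi(\theta_0,4\pi+c_+)$ at upper end | $\Phi(c_+,5\pi/2)$ at lower end |
|---|---|---|---|
| 6.36 to 7.1 | 0.95 | −0.205 | 0.522 |
| 7.1 to 7.18 | 1.04 | −0.119 | 0.298 |
| 7.18 to 7.2 | 1.055 | −0.016 | 0.031 |

In a motion that never sticks, the type is therefore eventually constant. The launch phases are then iterates of one decreasing map, so the even and odd iterates each converge. A motion that sticks joins the motion from rest. The latter either sticks again, and is periodic, or falls under the previous case. This proves (i).

By Γ = 7.3, flights of the two types can be mixed. Write $c=F(\theta_0)-4\pi$. For $7.2\le\Gamma\le7.7$, the ball started from rest is above Γ at $T=1$ and $T=13$, and $v>0$ from $T=13$ until $t=4\pi+1.7$. Hence the clearance test applies, and $c$ is continuous in Γ until it passes 1.7. Moreover,

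$$\Phi(\theta_0,4\pi+1.16)=0.24\ \text{ at }\Gamma=7.3,\qquad \Phi(\theta_0,4\pi+1.7)=1.38\ \text{ at }\Gamma=7.7 .$$

The phase $q=\arccos(\pi/\Gamma)$ satisfies $F(q)=q+2\pi$, and $q<1.16$ for Γ ≤ 7.7. By monotonicity, $c>q$ for all Γ ≥ 7.3.

Let $K=[\theta_0,q]$. When $c\ge q$, a closed subinterval $K_2\subset K$ is carried onto $K$ by one flight of type 2. A disjoint subinterval $K_{11}$, ending at $q$, is carried onto $[q,\theta_*]$ and then onto $K$ by two flights of type 1. Nested preimages yield a motion for every infinite succession of these blocks. If the succession is not eventually periodic, the motion is not asymptotically periodic.

The same construction works with Γ as the variable. At Γ = 7.2 we have $c<1.055<q$, while at Γ = 7.7 we have $c>\theta_*$. On some closed interval of Γ, therefore, $c$ runs across $[q,\theta_*]$, and the next launch phase runs across $K$. The intervals $K_2$ and $K_{11}$ vary continuously, so this phase crosses either one on a subinterval of Γ. On that subinterval, the phase at the end of the block again runs across $K$. Repeating the choice gives, for every succession of blocks, a value of Γ at which the ball started from rest performs it after two initial flights. Different successions require different Γ.

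For Γ ≤ 26 this irregularity cannot occupy an open set of initial conditions. Suppose that no phase in some interval leads to sticking. All landings then have $v>0$, so each $\theta_n$ is a continuous monotone function on that interval, and $\int|d\theta_n/d\theta|\,d\theta\le\pi$. It follows that $\sum_n n^{-2}|d\theta_n/d\theta|$ is finite almost everywhere. Almost every phase in the interval thus has a nonpositive exponent, which completes the proof of (ii).

At larger Γ the ball can graze the plate without sticking afterwards, and grazing folds the map. We now construct a closed loop of flights through such a fold. Take $2442.18199\le\Gamma\le2442.18200$, and let σ be the root of Eq. (4) near 0.218 with $m=168$. The flight launched at $\theta_g=\pi/2-\sigma$ grazes at $t_g=\theta_g+T_g$, where $T_g=336\pi+2\sigma=1056.01$. Two heights control the loop:

$$H_1=\Phi(\theta_0,1554\pi+\theta_g)=1+T_1\big(\sqrt{\Gamma^2-1}-T_1/2\big)-\Gamma\cos\sigma,$$

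$$H_2=\Phi(\theta_g,338\pi+\theta_0)=\Gamma\cos\sigma-1-T_2\,\Gamma\sin\sigma-T_2^2/2,$$

where $T_1=1554\pi+\theta_g-\theta_0$ and $T_2=3\pi/2-\sigma+\theta_0$. Both increase with Γ, at rates of about 4882 and 0.98. Table III shows that a flight from $\theta_0$ lands very near $\theta_g$, and that the grazing flight lands just after $\theta_0$.

TABLE III. Values used for (iii).

| | Γ = 2442.18199 | Γ = 2442.18200 |
|---|---|---|
| $\sigma$ | 0.21792313995 | 0.21792313905 |
| $\Gamma\cos\sigma$ | 2384.42090998 | 2384.42092022 |
| $T_1$ | 4883.387447395 | 4883.387447396 |
| $T_2$ | 4.49487531034 | 4.49487531124 |
| $H_1$ | −0.0272 | +0.0216 |
| $H_2$ | $1.22\times10^{-4}$ | $1.32\times10^{-4}$ |

Three analytic maps describe the nearby zeros of $\Phi$:

- A launch at $\theta_0+w$, with $0\le w\le10^{-6}$, reaches the plate at $1554\pi+\theta_g+A(w)$.
- A launch at $\theta_g+y$ reaches it at $338\pi+\theta_0+L(y)$, if any contact near $t_g$ is ignored.
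- A launch at $t_g-d$ reaches it at $338\pi+\theta_0+S(d)$.

The reference values of $(\xi,T,v)$ for these flights are, respectively,

$$(2442.182\,w,\ 4883.387,\ 2969.211),\quad (2383.421,\ 1060.506,\ 2974.682),\quad (2383.421,\ 4.494875,\ 2974.682).$$

All phases used below lie within $2\times10^{-5}$ of the reference phases. This changes each entry by a relative amount below $2\times10^{-5}$. Put $\delta=10^{-4}$, and let $1\pm\delta$ denote a factor in $[1-\delta,1+\delta]$. Equation (3) gives

$$A'=-4016.6\,w\,(1\pm\delta),\qquad L'=-849.71\,(1\pm\delta),\qquad S'=3.6015\,(1\pm\delta). \tag{5}$$

Wherever $|A|\le3\times10^{-9}$, the same data give for $Q=L\circ A$

$$Q'(w)=kw\,(1\pm\delta),\qquad k=3.413\times10^6. \tag{6}$$

The grazing flight lands at $w_0=L(0)=S(0)=(H_2/2974.682)(1\pm\delta)$, so

$$0.139<kw_0<0.153. \tag{7}$$

These zeros are actual landings. For the flight $A$, and for the grazing flight up to $t_g$, the ball is above Γ one time unit from either end, so the clearance test applies. After $t_g$, the grazing flight stays above the plate until $338\pi+\theta_0$, because $H_2>0$. By Eq. (2), flights from $\theta_g+y$ with $y<0$, and from $t_g-d$ with $d>0$, lie above the grazing flight. They therefore land at the zeros given by $L$ and $S$.

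A flight with $0<y\le10^{-16}$ instead strikes the plate shortly before $t_g$. Let $\psi(t)=\Phi(\theta_g,t)$. Two free flights differ by a linear function of $t$, so

$$\Phi(\theta_g+y,t)=\psi(t)-\psi(\theta_g+y)-\psi'(\theta_g+y)(t-\theta_g-y).$$

Both $\psi$ and $\psi'$ vanish at $\theta_g$ and $t_g$. Within $10^{-6}$ of either point, $\psi''=\xi(\theta_g)(1\pm10^{-6})$. Hence there is a zero at $t_g-d$ with $0<d<10^{-6}$, at which $v=\xi(\theta_g)(d+y)(1\pm10^{-6})$. It is the first zero, by the clearance test. Since $y/d<10^{-9}$, the zero condition and Eq. (3) give

$$d^2=2T_g\,y\,(1\pm\delta),\qquad d'(y)=(T_g/d)(1\pm\delta). \tag{8}$$

We now select Γ. Let $\mu=A(w_0)$. By Table III, $A(0)$ is below $-9\times10^{-6}$ at one end of the range and above $7\times10^{-6}$ at the other. Also $|\mu-A(0)|<10^{-11}$. We may therefore restrict Γ to an interval on which μ runs from 0 to $10^{-16}$ and stays strictly between these values in the interior. There $A$ vanishes at $w_g=w_0+\Delta$, where

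$$\Delta=\frac{\mu}{4016.6\,w_0}(1\pm2\delta)<7\times10^{-13}.$$

After one loop of 946 drive periods, the launch offset $w$ becomes

$$P(w)=\begin{cases}S\big(d(A(w))\big), & w_0\le w<w_g\quad\text{(striking loop)},\\[2pt] Q(w), & w_g\le w\le10^{-6}\quad\text{(clearing loop)}.\end{cases}$$

The map $P$ is continuous, with its minimum $w_0$ at $w_g$.

Consider first the clearing branch, continued analytically down to $w=0$. Equations (6) and (7) give $Q(0)>0$, $Q(w_0)<w_0$, $Q(w_g)<w_g$, and $Q(10^{-6})>10^{-6}$. Thus $Q$ has fixed points $a<w_0$ and $r>w_g$. Integrating Eq. (6) between them gives

$$\tfrac12k(a+r)(1\pm\delta)=1 .$$

Since $Q'<0.154$ below $w_g$, the point $a$ is unique. The last equation shows that $Q'>1.8$ at any fixed point above $w_g$, so $r$ is unique too. Both depend continuously on Γ.

The identity $\Delta=\int_a^{w_g}(1-Q')\,dw$ gives first $w_g-a<10^{-12}$. Then $Q'>0.138$ on $[a,w_g]$, and we obtain

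$$w_g-a\ge1.16\,\Delta,\qquad 4.9\times10^{-7}<r-a<5.1\times10^{-7},\qquad \frac{2r}{a+r}>1.84. \tag{9}$$

On the striking branch put $s=(w_g-w)/\Delta\in(0,1]$ and $D=P(w_0)-w_0$. Equations (5) and (8) give $D=3.6015\sqrt{2T_g\mu}\,(1\pm2\delta)$ and

$$P-w_0=D\sqrt s\,(1\pm10^{-3}),\qquad \frac{dP}{ds}=\frac{D}{2\sqrt s}\,(1\pm10^{-3}). \tag{10}$$

As μ runs from 0 to $10^{-16}$, the ratio $D/(r-a)$ moves continuously from 0 to more than 3. There is consequently a nonempty open interval of Γ on which

$$0.98<D/(r-a)<0.99. \tag{11}$$

This is the interval in (iii). On it, $\mu>8\times10^{-18}$ and $\Delta>4\times10^{-14}$.

The interval $J=[w_0,w_0+D]$ lies inside $(a,r)$. The striking branch maps into $J$, and the clearing branch satisfies $w_0\le Q(w)<w$ on $J$. Hence $J$ is invariant. Since $w_0>0$, no motion in $J$ sticks. Initial states whose first landing has $v>0$ and falls in the interior of $J$ form a nonempty open set, and they remain trapped.

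It remains to show that nearby motions separate. Use the coordinate

$$u=\ln\frac{w-a}{r-w},$$

and let $\tilde u$ be its value after one loop. For a clearing loop, Eq. (6) gives

$$Q-a=\tfrac k2(w^2-a^2)(1\pm\delta),\qquad r-Q=\tfrac k2(r^2-w^2)(1\pm\delta).$$

Because $(w+a)(w+r)=2w(a+r)-(w-a)(r-w)$, it follows that

$$\frac{d\tilde u}{du}\ge(1-4\delta)\,\frac{2w(a+r)}{(w+a)(w+r)}\ge1-4\delta. \tag{12}$$

The same expressions and Eq. (9) give

$$u-\tilde u\ge\ln\frac{w+r}{w+a}-3\delta>0.6 .$$

On $[w_g,w_0+D]$ we have $-16.4<u<4.7$. Thus at most 40 clearing loops occur in succession.

For a striking loop, let $z=(P-a)/(r-a)$, so that $d\tilde u=dz/[z(1-z)]$. Equations (10) and (11) give $0.979\sqrt s\le z<1$ and $dz/ds\ge0.979/(2\sqrt s)$. Equation (9) gives

$$\left|\frac{ds}{du}\right|=\frac{(w-a)(r-w)}{(r-a)\Delta}\ge0.999\,(1.16-s).$$

Therefore

$$\left|\frac{d\tilde u}{du}\right|\ge0.978\,\frac{1.16-s}{2\sqrt s\,(1-0.979\sqrt s)}>0.978\times1.4>1.36. \tag{13}$$

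The middle inequality holds because $1.7412\rho^2-2.8\rho+1.16$, with $\rho=\sqrt s$, has negative discriminant.

Let $R$ be the first-return map of $P$ to $[w_0,w_g)$. It has finitely many monotone branches. By Eqs. (12) and (13), its slope in the coordinate $u$ satisfies

$$|R'|>1.36\,(1-4\delta)^{40}>1.3 .$$

Every motion in $J$ thus has a Lyapunov exponent of at least $(\ln1.3)/41>0.006$ per loop. (At an exact graze we use the derivative on the clearing side.) In particular, $J$ contains no stable cycle.

Finally, we use Rychlik's extension [7] of the Lasota–Yorke theorem. A piecewise monotone, piecewise $C^1$ interval map has an invariant probability density if $1/|R'|$ has bounded variation and supremum below 1. On each closed branch, both $w$ and $R(w)$ are analytic functions of $d$, and the derivative of $R$ with respect to $d$ does not vanish. Hence $1/|R'|$ is $C^1$ in $d$ and has bounded variation. Spreading the resulting density over the at most 41 loops of a return gives an invariant density for $P$. This proves (iii).

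The square root in Eq. (8) is the grazing singularity that Nordmark identified in impact oscillators [8], where it produces chaos without periodic windows when the multiplier of the grazing orbit lies between 2/3 and 1. Here the multiplier $kw_0$ is only about 0.15. The missing expansion comes from the passage near the repelling point $r$, which Eq. (11) enforces.

The difficulty specific to the ball is that one parameter must close the loop at both ends. A formal expansion in $1/\Gamma$ indicates that flights of $n$ and $m+1$ periods do so when

$$-0.057<n(n\nu-m-\beta)<-0.0095,$$

where $\nu=0.21723363$ is minus the minimum of $\sin x/x$, and $\beta=0.7905940$. The pair $(n,m)=(777,168)$ gives −0.050. This expansion served only to locate the example and is not part of the proof.

For the granular layer, the onset between 7.2 and 7.3 agrees with the cascades of Ref. [5] and lies about 5% below the disorder threshold of Ref. [1]. The aperiodic motions there consist of the same one- and two-period flights that were seen in the experiment. Result (ii) also shows that the ball cannot make an open set of initial conditions chaotic at any acceleration examined there, which supports the spatial origin of the disorder proposed in Ref. [2].

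Our theorems concern the vertical motion and do not derive the spatial patterns. The attractor in (iii) is minute, lies far beyond the experimental range, and is not claimed to capture the ball started from rest. It establishes that sticking does not exclude sustained chaos. The smallest Γ with such an attractor lies between 26 and 2442.182, and remains to be found.

---

[1] F. Melo, P. B. Umbanhowar, and H. L. Swinney, Phys. Rev. Lett. **75**, 3838 (1995).

[2] S. J. Moon, M. D. Shattuck, C. Bizon, D. I. Goldman, J. B. Swift, and H. L. Swinney, Phys. Rev. E **65**, 011301 (2001).

[3] A. Mehta and J. M. Luck, Phys. Rev. Lett. **65**, 393 (1990); J. M. Luck and A. Mehta, Phys. Rev. E **48**, 3988 (1993). The reduction to a one-dimensional map is already used there.

[4] For later statements of this view, see B. Drossel and T. Prellberg, arXiv:chao-dyn/9709021, and J.-Y. Chastaing, E. Bertin, and J.-C. Géminard, Am. J. Phys. **83**, 518 (2015).

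[5] T. Gilet, N. Vandewalle, and S. Dorbolo, Phys. Rev. E **79**, 055201(R) (2009).

[6] "Subharmonic bifurcations and chaotic dynamics of an air damping completely inelastic bouncing ball," Eur. Phys. J. B (2013), doi:10.1140/epjb/e2013-40675-0.

[7] M. Rychlik, Studia Math. **76**, 69 (1983); A. Lasota and J. A. Yorke, Trans. Amer. Math. Soc. **186**, 481 (1973).

[8] A. B. Nordmark, J. Sound Vib. **145**, 279 (1991); Phys. Rev. E **55**, 266 (1997).
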